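\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\inv}{inv}
\newcommand{\card}[3]{\#_{#1}(#2,#3)}

\title{A short proof that $s$-weak order and the $s$-Tamari lattice have SB-labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lacina constructed SB-labelings of two lattices of Ceballos and Pons, $s$-weak order and the $s$-Tamari lattice, and so determined the homotopy types of their open intervals. His proof classifies the intervals spanned by two covers of an element. We give a short proof that needs no such classification. To each vertex of a tree we attach a truncated list of inversion numbers. A cover relation changes exactly one of these lists, and a list shared by two trees is shared by their join. The SB property of $s$-weak order follows directly. The $s$-Tamari lattice inherits it, because it is an interval of $(s+1)$-weak order.
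\end{abstract}

\section{Introduction}

For each sequence $s$ of non-negative integers, Ceballos and Pons \cite{CP} defined a lattice on labeled planar trees, called \textbf{$s$-weak order}, together with a sublattice, the \textbf{$s$-Tamari lattice}. When $s=(1,\dots,1)$ these are weak order on permutations and the Tamari lattice. Lacina \cite{Lacina} determined their topology by means of the SB-labelings of Hersh and M\'esz\'aros \cite{HM}.

The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Lacina}}]\label{thm:main}
For every weak composition $s$, both $s$-weak order and the $s$-Tamari lattice have an SB-labeling. Consequently, every open interval of either lattice has the homotopy type of a ball or of a sphere.
\end{theorem}

The two halves are Theorems~\ref{thm:weak} and~\ref{thm:tam}. Entries of $s$ may be zero throughout. Corollaries~\ref{cor:weak} and~\ref{cor:tam} give the topological statement, and also recover which intervals are spheres and of what dimension.

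The labelings we use are Lacina's, but we verify them differently. Given two covers $Z,Q$ of a tree $T$, the proof in \cite{Lacina} computes $Z\vee Q$, determines how one rotation can destroy the ascent used by the other, and shows that $[T,Z\vee Q]$ is a diamond, one of two kinds of pentagon, or a hexagon. A parallel series of lemmas then treats the $s$-Tamari lattice. We never compute $Z\vee Q$ or construct a chain. For each label $e$ we define an invariant, the \emph{profile} of $e$, which changes precisely along the edges labeled $e$ and whose level sets are order-convex and closed under joins. This takes three short lemmas. For the $s$-Tamari lattice, we observe that its defining inequality is what the planarity axiom becomes when every entry of $s$ is raised by one. From \cite{CP} we use only the descriptions of the elements, joins and covers of $s$-weak order, which are also the starting point of \cite{Lacina}.

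Parts of Theorem~\ref{thm:main} can be reached by other known routes. The $s$-weak order is congruence uniform, hence semidistributive \cite{CP,PP}, so the statement about homotopy types follows from a theorem of McConville \cite{McC} on meet-semidistributive lattices. That argument produces no labeling, and \cite{McC} leaves open whether all such lattices have one. Also, the $s$-Tamari lattice is isomorphic to a $\nu$-Tamari lattice \cite{CP}, which is an interval of a classical Tamari lattice \cite{PRV}, and the latter has an SB-labeling \cite{HM}. Our Proposition~\ref{prop:interval} is an embedding in the same spirit, but it is the identity map on inversion sets.

Coordinates of which each cover changes exactly one are an old idea: examples are the Lehmer code and the bracket vectors of Huang and Tamari \cite{HT}. The construction closest to ours is due to Berggren and Chenevi\`ere \cite{BC}, who give such coordinates for all framing lattices. For permutations, their coordinates carry the same information as our profiles. The point added here is that closure of the level sets under joins turns such coordinates into an SB-labeling. None of the results mentioned in this paragraph or the previous one is used below.

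Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:weak} treats $s$-weak order, and Section~\ref{sec:tam} deduces the result for the $s$-Tamari lattice.

\section{Background}\label{sec:background}

\subsection{Background on posets}

All posets are finite. We write $u\lessdot v$ when $v$ covers $u$, and $\hat 0$ for the least element of a lattice. A \textbf{saturated chain} is a chain of the form $u_0\lessdot u_1\lessdot\dots\lessdot u_m$. The \textbf{atoms} of an interval $[u,v]$ are its elements that cover $u$. For $u<v$, the \textbf{order complex} $\Delta(u,v)$ has as faces the chains of the open interval $(u,v)$. Its reduced Euler characteristic is the M\"obius function $\mu(u,v)$. If $u\lessdot v$, we regard $\Delta(u,v)$ as the sphere $S^{-1}$.

\subsection{Background on $s$-weak order}

Fix a \textbf{weak composition} $s=(s(1),\dots,s(n))$, that is, a sequence of non-negative integers. An \textbf{$s$-decreasing tree} is a planar rooted tree $T$ whose internal vertices are labeled bijectively by $[n]=\{1,\dots,n\}$, with labels decreasing away from the root, and in which vertex $y$ has $s(y)+1$ children. The subtrees rooted at these children are, from left to right, $T^y_0,\dots,T^y_{s(y)}$.

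Suppose $x<y$ and $x$ is not a descendant of $y$. Then $y\in T^z_i$ and $x\in T^z_j$ with $i\ne j$, where $z$ is their lowest common ancestor. We say $x$ is \textbf{left} of $y$ if $j<i$ and \textbf{right} of $y$ if $j>i$. For any $x<y$, the \textbf{cardinality} of $(y,x)$ is
\[
\card{T}{y}{x}=
\begin{cases}
0 & \text{if $x$ is left of $y$},\\
i & \text{if } x\in T^y_i,\\
s(y) & \text{if $x$ is right of $y$}.
\end{cases}
\]

A \textbf{multi-inversion set} $I$ is a multiset of pairs $(y,x)$ with $1\le x<y\le n$, whose multiplicities we write $\card{I}{y}{x}$. Inclusion compares multiplicities, $I\cup J$ takes the larger multiplicity, and $I+(b,a)$ has one more copy of $(b,a)$ than $I$. The \textbf{inversion set} $\inv(T)$ has multiplicities $\card{T}{y}{x}$, and \textbf{$s$-weak order} is defined by $T\preceq Z$ if $\inv(T)\subseteq\inv(Z)$.

\begin{proposition}[{\cite[Proposition 1.6]{CP}}]\label{prop:inv}
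The map $T\mapsto\inv(T)$ is a bijection from $s$-decreasing trees to the multi-inversion sets $I$ that have $\card{I}{y}{x}\le s(y)$ for all $x<y$ and satisfy the following at every triple $x<y<z$.
\begin{itemize}
\item \textbf{Transitivity:} if $\card{I}{y}{x}>0$, then $\card{I}{z}{x}\ge\card{I}{z}{y}$.
\item \textbf{Planarity:} if $\card{I}{y}{x}<s(y)$, then $\card{I}{z}{x}\le\card{I}{z}{y}$.
\end{itemize}
\end{proposition}

A \textbf{path} in $I$ from $y$ to $x$ is a sequence $y=x_0>x_1>\dots>x_k=x$ with $\card{I}{x_i}{x_{i+1}}>0$ for all $i<k$. Its \textbf{weight} is $\card{I}{x_0}{x_1}$. The \textbf{transitive closure} $I^{tc}$ gives $(y,x)$ as multiplicity the largest weight of a path from $y$ to $x$, or $0$ if there is no path. Equivalently, $I^{tc}$ is the smallest transitive multi-inversion set containing $I$ \cite[Section 1.3]{CP}.

\begin{theorem}[{\cite[Theorem 1.21]{CP}}]\label{thm:join}
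The $s$-weak order is a lattice, and $\inv(Z\vee Q)=(\inv(Z)\cup\inv(Q))^{tc}$.
\end{theorem}

\begin{definition}[{\cite[Definition 1.24]{CP}}]\label{def:ascent}
A pair $(a,b)$ with $a<b$ is a \textbf{tree ascent} of $T$ when:
\begin{itemize}
\item[(A1)] $a\in T^b_i$ for some $i<s(b)$;
\item[(A2)] whenever $a<y<b$ and $a\in T^y_j$, we have $j=s(y)$;
\item[(A3)] either $s(a)=0$ or $T^a_{s(a)}$ is a leaf.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) say that $b$ is the smallest ancestor of $a$ whose rightmost subtree does not contain $a$. In particular, a tree ascent of $T$ is determined by its smaller entry.

\begin{theorem}[{\cite[Theorem 1.32]{CP}}]\label{thm:covers}
If $(a,b)$ is a tree ascent of $T$, then $(\inv(T)+(b,a))^{tc}$ is the inversion set of an $s$-decreasing tree, called the \textbf{rotation} of $T$ along $(a,b)$. The trees covering $T$ are exactly its rotations along tree ascents.
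\end{theorem}

\subsection{Background on the $s$-Tamari lattice}

An \textbf{$s$-Tamari tree} is an $s$-decreasing tree whose inversion set $I$ satisfies
\begin{equation}\label{eq:tam}
\card{I}{z}{x}\le\card{I}{z}{y}\qquad\text{for all }x<y<z.
\end{equation}
The \textbf{$s$-Tamari lattice} is the restriction of $s$-weak order to these trees. A \textbf{Tamari tree ascent} of such a tree is a pair $(a,b)$ of labeled vertices in which $a$ is a child of $b$ other than the rightmost one.

\subsection{Background on SB-labelings}

\begin{definition}[{\cite[Section 3]{HM}}]\label{def:sb}
A labeling $\lambda$ of the cover relations of a finite lattice is an \textbf{SB-labeling} if, whenever $v_1,\dots,v_k$ are distinct elements covering an element $u$,
\begin{itemize}
\item[(i)] the labels $\lambda(u,v_1),\dots,\lambda(u,v_k)$ are distinct, and
\item[(ii)] every saturated chain from $u$ to $v_1\vee\dots\vee v_k$ uses each of these labels and no others.
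\end{itemize}
\end{definition}

The definition in \cite{Lacina} asks for this only when $k=2$. The two versions are equivalent \cite[Theorem 3.5]{HM}, but our proof handles all $k$ at once. Since distinct sets of atoms have distinct joins in a lattice with such a labeling, the crosscut theorem yields the following.

\begin{theorem}[{\cite[Theorem 3.7]{HM}}]\label{thm:HM}
Let $u<v$ in a finite lattice with an SB-labeling, and let $[u,v]$ have $l$ atoms. Then $\Delta(u,v)$ is homotopy equivalent to $S^{l-2}$ if $v$ is the join of these atoms, and is contractible otherwise.
\end{theorem}

\section{An SB-labeling of $s$-weak order}\label{sec:weak}

We label each cover by the smaller entry of its tree ascent.

\begin{definition}[{\cite[Definition 3.1]{Lacina}}]\label{def:label}
If $Z$ is the rotation of $T$ along $(a,b)$, set $\lambda(T,Z)=a$.
\end{definition}

Lemma~\ref{lem:cover} will confirm that $T$ and $Z$ determine $a$. To detect the label $e$, it is natural to watch the cardinalities $\card{T}{y}{e}$ for $y>e$. However, if $e$ lies in a middle subtree of a larger vertex, it is carried along when that vertex moves. We therefore stop reading at the first such vertex.

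\begin{definition}\label{def:profile}
For $e\in[n]$, let $p_e(T)$ be the smallest $y>e$ with $0<\card{T}{y}{e}<s(y)$, and let $p_e(T)=n$ if there is no such $y$. The \textbf{profile} of $e$ in $T$ is the sequence
\[
\pi_e(T)=\bigl(\card{T}{y}{e}\bigr)_{e<y\le p_e(T)}.
\]
\end{definition}

The place where we stop depends only on the entries read up to that place. Hence, for any $s$-decreasing trees $T$ and $U$,
\begin{equation}\label{eq:same}
\pi_e(U)=\pi_e(T)\iff \card{U}{y}{e}=\card{T}{y}{e}\ \text{ for all } e<y\le p_e(T).
\end{equation}

\begin{example}\label{ex:profile}
Let $s=(0,2,2)$, and record a tree by the triple $(\#(2,1),\#(3,1),\#(3,2))$. The rotation of $(1,0,0)$ along $(2,3)$ is $(1,1,1)$. This cover has label $2$, yet it changes $\#(3,1)$. The profile of $1$ does not see the change, since $p_1=2$ and $\pi_1=(1)$ in both trees. The profile of $2$ goes from $(0)$ to $(1)$.
\end{example}

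Joins and rotations are both transitive closures. The first lemma says when taking a closure has no effect on the entries of a profile.

\begin{lemma}\label{lem:closure}
Fix $e\le p\le n$. If a multi-inversion set $I$ is transitive at every triple $e<x<y$ with $y\le p$, then $\card{I^{tc}}{y}{e}=\card{I}{y}{e}$ for all $e<y\le p$.
\end{lemma}

\begin{proof}
Let $y=x_0>\dots>x_k=e$ be a path in $I$ with $y\le p$. Then
\[
\card{I}{x_i}{e}\ge\card{I}{x_i}{x_{i+1}}>0\qquad\text{for } i=k-1,\dots,0.
\]
Indeed, this is trivial for $i=k-1$, and each further case follows from the preceding one by transitivity at $e<x_{i+1}<x_i$. The case $i=0$ bounds the weight of the path by $\card{I}{y}{e}$. Thus $\card{I^{tc}}{y}{e}\le\card{I}{y}{e}$, and equality holds because $I\subseteq I^{tc}$.
\end{proof}

Next we show that the trees in which $e$ has a given profile form an order-convex set that is closed under joins.

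\begin{lemma}\label{lem:fibers}
Suppose $\pi_e(Z)=\pi_e(Q)$. Then
\begin{itemize}
\item[(a)] $\pi_e(U)=\pi_e(Z)$ whenever $Z\preceq U\preceq Q$, and
\item[(b)] $\pi_e(Z\vee Q)=\pi_e(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:same}, since $\card{Z}{y}{e}\le\card{U}{y}{e}\le\card{Q}{y}{e}$.

For (b), put $p=p_e(Z)$ and $I=\inv(Z)\cup\inv(Q)$, so that $\card{I}{y}{e}=\card{Z}{y}{e}=\card{Q}{y}{e}$ for $e<y\le p$. If $e<x<y\le p$ and $\card{I}{x}{e}>0$, then transitivity of $\inv(Z)$ and of $\inv(Q)$ gives
\[
\card{I}{y}{e}\ge\max\{\card{Z}{y}{x},\card{Q}{y}{x}\}=\card{I}{y}{x}.
\]
So Lemma~\ref{lem:closure} applies to $I$. As $I^{tc}=\inv(Z\vee Q)$, the claim follows from \eqref{eq:same}.
\end{proof}

The last lemma says that the label of a cover names the one profile that changes.

\begin{lemma}\label{lem:cover}
Let $Z$ be the rotation of $T$ along a tree ascent $(a,b)$. Then $\pi_e(Z)\ne\pi_e(T)$ if and only if $e=a$.
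\end{lemma}

\begin{proof}
By (A2), no $y$ with $a<y<b$ has $0<\card{T}{y}{a}<s(y)$, so $b\le p_a(T)$. Since $\card{Z}{b}{a}>\card{T}{b}{a}$, the profile of $a$ changes.

Now let $e\ne a$, and put $p=p_e(T)$ and $I=\inv(T)+(b,a)$. Then $\card{I}{y}{e}=\card{T}{y}{e}$ for all $y>e$. By Lemma~\ref{lem:closure} and \eqref{eq:same}, it suffices to check that $I$ is transitive at each triple $e<x<y$ with $y\le p$. This is inherited from $\inv(T)$ unless $(y,x)=(b,a)$. So we may assume $e<a<b\le p$ and $\card{T}{a}{e}>0$, and we must show
\begin{equation}\label{eq:gap}
\card{T}{b}{e}>\card{T}{b}{a}.
\end{equation}
As $e<a<p$, the definition of $p$ forces $\card{T}{a}{e}=s(a)>0$. By (A3), $e\notin T^a_{s(a)}$, so $e$ is right of $a$. Thus $a\in T^z_i$ and $e\in T^z_j$ for some $z$ and some $i<j$. Since $i<s(z)$, (A2) gives $z\ge b$. If $z=b$, then \eqref{eq:gap} is the inequality $j>i$. If $z>b$, then the ancestor $b$ of $a$ also lies in $T^z_i$. Hence $e$ is right of $b$, and $\card{T}{b}{e}=s(b)>\card{T}{b}{a}$ by (A1).
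\end{proof}

The step from $\card{T}{a}{e}=s(a)>0$ to \eqref{eq:gap} also appears in \cite[Proposition 1.27]{CP}. We can now prove the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:weak}
For every weak composition $s$, the labeling $\lambda$ is an SB-labeling of $s$-weak order.
\end{theorem}

\begin{proof}
Let $Z_1,\dots,Z_k$ be distinct covers of $T$. Their labels are distinct because a tree ascent of $T$ is determined by its smaller entry. Let $C$ be a saturated chain from $T$ to $W=Z_1\vee\dots\vee Z_k$. For every $e\in[n]$,
\begin{align*}
\text{$e$ is not a label on $C$}
&\iff \text{$\pi_e$ is constant on $C$}\\
&\iff \pi_e(W)=\pi_e(T)\\
&\iff \pi_e(Z_i)=\pi_e(T)\text{ for all } i\\
&\iff e\ne\lambda(T,Z_i)\text{ for all } i.
\end{align*}
The first and last equivalences are Lemma~\ref{lem:cover}, and the second is Lemma~\ref{lem:fibers}(a). In the third, the forward direction is Lemma~\ref{lem:fibers}(a) and the backward direction is Lemma~\ref{lem:fibers}(b). This is condition (ii) of Definition~\ref{def:sb}.
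\end{proof}

The topology of the intervals follows.

\begin{corollary}\label{cor:weak}
Let $T\prec Z$ in $s$-weak order, and let $(a_1,b_1),\dots,(a_l,b_l)$ be the tree ascents $(a,b)$ of $T$ with $\card{Z}{b}{a}>\card{T}{b}{a}$. If
\begin{equation}\label{eq:sphere}
\inv(Z)=\bigl(\inv(T)+(b_1,a_1)+\dots+(b_l,a_l)\bigr)^{tc},
\end{equation}
then $\Delta(T,Z)$ is homotopy equivalent to $S^{l-2}$ and $\mu(T,Z)=(-1)^l$. Otherwise $\Delta(T,Z)$ is contractible and $\mu(T,Z)=0$.
\end{corollary}

\begin{proof}
Since $\inv(Z)$ is transitive, the rotation of $T$ along $(a,b)$ lies in $[T,Z]$ exactly when $\inv(T)+(b,a)\subseteq\inv(Z)$. So the atoms of $[T,Z]$ are the rotations along the $(a_i,b_i)$, and these are distinct by Lemma~\ref{lem:cover}. By Theorem~\ref{thm:join}, the inversion set of their join is the smallest transitive multi-inversion set containing every $\inv(T)+(b_i,a_i)$. That is the right side of \eqref{eq:sphere}. Now apply Theorems~\ref{thm:HM} and~\ref{thm:weak}.
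\end{proof}

Lacina writes \eqref{eq:sphere} with each pair $(b_i,a_i)$ replaced by all the inversions that its rotation adds. Both formulas say that $Z$ is the join of the atoms of $[T,Z]$.

\section{An SB-labeling of the $s$-Tamari lattice}\label{sec:tam}

We reduce this case to the previous one by changing the composition. Put $s^+=(s(1)+1,\dots,s(n)+1)$, and let $M$ be the $s^+$-decreasing tree with
\[
\card{M}{y}{x}=s(y)\qquad\text{for all }x<y.
\]
This tree exists by Proposition~\ref{prop:inv}: the multiplicities do not depend on $x$, so transitivity and planarity hold with equality.

\begin{proposition}\label{prop:interval}
The $s$-Tamari trees have the same inversion sets as the trees in the interval $[\hat0,M]$ of $s^+$-weak order. Hence the $s$-Tamari lattice is isomorphic to this interval.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:inv}, both families consist of transitive multi-inversion sets $I$ with $\card{I}{y}{x}\le s(y)$ for all $x<y$. Such an $I$ comes from an $s$-Tamari tree if and only if it satisfies \eqref{eq:tam}, since \eqref{eq:tam} implies planarity for $s$. It comes from a tree in $[\hat0,M]$ if and only if it is planar for $s^+$. But the hypothesis $\card{I}{y}{x}<s^+(y)$ always holds, so planarity for $s^+$ is also exactly \eqref{eq:tam}. Both posets are ordered by inclusion of inversion sets.
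\end{proof}

For an $s$-Tamari tree $T$, let $T^+\in[\hat0,M]$ be the tree with the same inversion set.

\begin{theorem}\label{thm:tam}
For every weak composition $s$, giving each cover $T\lessdot Z$ of the $s$-Tamari lattice the label $\lambda(T^+,Z^+)$ defines an SB-labeling.
\end{theorem}

\begin{proof}
Covers, joins and saturated chains between elements of a closed interval are the same in the interval as in the whole lattice. So an SB-labeling restricts to an SB-labeling of any closed interval. Apply this to Theorem~\ref{thm:weak} for $s^+$ and to the interval of Proposition~\ref{prop:interval}.
\end{proof}

To see that this is Lacina's labeling, and to describe the spheres, we identify $T^+$ and its ascents. In an $s$-Tamari tree no vertex $x$ is right of a larger vertex $y$, since their lowest common ancestor $z$ would violate \eqref{eq:tam}. Attaching a new rightmost leaf to every labeled vertex of $T$ therefore changes no cardinality, and so produces $T^+$. All rightmost subtrees of $T^+$ are leaves, so by Definition~\ref{def:ascent} its tree ascents are the pairs $(a,b)$ in which $a$ is a child of $b$. The rotation along such a pair stays in $[\hat0,M]$ exactly when $\card{T}{b}{a}<s(b)$, that is, when $(a,b)$ is a Tamari tree ascent of $T$. Thus the covers of $T$ correspond to its Tamari tree ascents $(a,b)$ and receive the label $a$, as in \cite[Definition 4.1]{Lacina}.

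\begin{corollary}\label{cor:tam}
Let $T\prec Z$ in the $s$-Tamari lattice, and let $(a_1,b_1),\dots,(a_l,b_l)$ be the Tamari tree ascents $(a,b)$ of $T$ with $\card{Z}{b}{a}>\card{T}{b}{a}$. If \eqref{eq:sphere} holds, then the open interval from $T$ to $Z$ in the $s$-Tamari lattice is homotopy equivalent to $S^{l-2}$, and its M\"obius value is $(-1)^l$. Otherwise it is contractible, and its M\"obius value is $0$.
\end{corollary}

\begin{proof}
This interval is isomorphic to the open interval $(T^+,Z^+)$ of $s^+$-weak order. A tree ascent $(a,b)$ of $T^+$ with $\card{Z}{b}{a}>\card{T}{b}{a}$ has $\card{T}{b}{a}<s(b)$, so these tree ascents are exactly the listed pairs. Corollary~\ref{cor:weak} for $s^+$ now gives the result.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
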